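\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Id}{Id}

\title{Classification of large oriented $\vee$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an irreducible oriented $\vee$-system with an identity field in dimension at least four is a Lauricella or a cyclotomic Lauricella system, unless the number of its covectors is below an absolute constant. In dimension three we bound the number of covectors when they are real. In particular, in dimensions four and higher the irreducible complex $\vee$-systems of Veselov consist of the two Chalykh--Veselov series and finitely many further families.
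\end{abstract}

\maketitle

\section{Introduction}

The oriented associativity equations of Losev and Manin \cite{LM} for a vector potential $f$ on $V\cong\C^N$ are
\begin{equation}\label{oae}
\sum_m\frac{\partial^2 f^i}{\partial x_j\partial x_m}\frac{\partial^2 f^m}{\partial x_k\partial x_n}
=\sum_m\frac{\partial^2 f^i}{\partial x_k\partial x_m}\frac{\partial^2 f^m}{\partial x_j\partial x_n}.
\end{equation}
When $f$ is a gradient they become the WDVV equations. Alkadhem and Feigin \cite{AF} studied the potentials
\begin{equation}\label{pot}
f(x)=\sum_{\alpha\in\A}\alpha(x)\log\alpha(x)\,a_\alpha,\qquad \A\subset V^*,\quad a_\alpha\in V,
\end{equation}
and proved that \eqref{oae} is equivalent to certain linear algebraic conditions on the pairs $(\alpha,a_\alpha)$. These conditions define an \emph{oriented $\vee$-system}. They solved the conditions for $N=2$, showed that the class is closed under subsystems and restrictions, and found a multiparameter family in every dimension, the cyclotomic Lauricella systems.

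The class contains Veselov's $\vee$-systems \cite{Ves} and the Dunkl systems of Couwenberg, Heckman and Looijenga \cite{CHL}; see \cite{dBP1} for the corresponding connections. Already for ordinary $\vee$-systems the classification is a long-standing problem. The known examples of dimension at least three are the series $A_N(c)$, $B_N(c)$ of Chalykh and Veselov \cite{CV} and a finite list of exceptional families \cite{FV1,SV}. The strongest completeness result that we know is due to de Borbon, Panov and Veselov \cite{BPV}. It says that the list is complete for real three-dimensional $\vee$-systems with at most $27$ covectors, or with covectors of equal length. We are not aware of a finiteness result in any dimension $N\ge3$.

In this paper we determine all large solutions of the form \eqref{pot} in dimension $N\ge4$. We assume that the operators $\alpha\otimes a_\alpha$ have no common invariant subspace, and that their sum, which is then a scalar, is non-zero. The second condition provides the identity field of the flat $F$-manifold in \cite{AF}. Both conditions hold for every irreducible $\vee$-system. Our main result, Theorem \ref{main}, states that \emph{there is an absolute constant $C_0$ such that every such system with $N\ge 4$ and $|\A|>C_0$ is a Lauricella or a cyclotomic Lauricella system}. Since $C_0$ does not depend on $N$, the classification is complete in all sufficiently large dimensions. For $N=3$ and real covectors we show that $|\A|\le C_0$. We do not compute $C_0$, and the case of non-real covectors in dimension three remains open.

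We first deform the system so that its vectors and its covectors have the same linearly dependent subsets. The rest of the proof is based on a Sylvester--Gallai type property: if $\alpha(a_\beta)\ne0$, then the span of $\alpha$ and $\beta$ contains a third covector. It leads to a coordinate frame when some three-dimensional subsystem is large, and, by a different argument, when $N$ is large. The real three-dimensional case is reduced to a theorem of Green and Tao \cite{GT}.

\section{Oriented $\vee$-systems and Lauricella families}

Let $\A\subset V^*$ be a finite set of non-zero, pairwise non-collinear covectors, and let $\Phi(\alpha)=a_\alpha\in V$ be non-zero vectors. The pair $(\A,\Phi)$ is an \emph{oriented $\vee$-system} \cite{AF} if for each two-dimensional $\pi\subset V^*$ and each $\alpha\in\pi\cap\A$ there is $\lambda_{\alpha,\pi}\in\C$ with
\begin{equation}\label{vee}
\sum_{\beta\in\pi\cap\A}\alpha(a_\beta)\beta=\lambda_{\alpha,\pi}\alpha,\qquad
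\sum_{\beta\in\pi\cap\A}\beta(a_\alpha)a_\beta=\lambda_{\alpha,\pi}a_\alpha .
\end{equation}
We identify the pairs $(\alpha,a_\alpha)$ and $(c\alpha,c^{-1}a_\alpha)$, and we put $w_\alpha=\alpha(a_\alpha)$.

We use projective terminology, but dimensions are always linear. Elements of $\A$, up to scale, are \emph{points}. A subspace $Y$ spanned by points is a \emph{flat}, and $|Y|$ is the number of its points. Flats of dimension two and three are \emph{lines} and \emph{planes}. A line is \emph{ordinary} if it has two points, and \emph{long} otherwise. Points $\alpha,\beta$ are \emph{orthogonal}, written $\alpha\perp\beta$, if $\alpha(a_\beta)=\beta(a_\alpha)=0$. By \eqref{vee}, the points of an ordinary line $\pi$ are orthogonal and $\lambda_{\alpha,\pi}=w_\alpha$. Thus \emph{the line through two non-orthogonal points has a third point}, which we use throughout.

For a flat $Y$ let $T_Y=\sum_{\alpha\in Y\cap\A}\alpha\otimes a_\alpha\in\operatorname{End}V$. Summing \eqref{vee} over the lines of $Y$ through a point $\alpha$ gives
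\begin{equation}\label{TY}
\alpha\circ T_Y=\lambda_{\alpha,Y}\alpha,\quad T_Ya_\alpha=\lambda_{\alpha,Y}a_\alpha,\quad
\lambda_{\alpha,Y}-w_\alpha=\sum_{\alpha\in\pi\subset Y}(\lambda_{\alpha,\pi}-w_\alpha).
\end{equation}
Three pairwise non-proportional eigenvectors in a two-dimensional space have the same eigenvalue. Hence $\lambda_{\alpha,Y}$ is constant along each long line of $Y$.

\begin{definition}
The system is \emph{irreducible} if no non-zero proper subspace of $V$ is invariant under all $\alpha\otimes a_\alpha$. Then $T_{V^*}=\lambda\Id$ by \eqref{TY} and Schur's lemma, and we call the system \emph{unital} if $\lambda\neq0$.
\end{definition}

In an irreducible system the points span $V^*$ and the vectors span $V$. Moreover, for each non-zero proper flat $Y$ there is a point $\gamma\notin Y$ such that $Y$ does not annihilate $a_\gamma$. Conversely, a system is irreducible if its points and its vectors span and the directed graph defined by $\alpha(a_\beta)\neq0$ is strongly connected.

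\begin{lemma}\label{round}
The points of an irreducible system do not lie in a union of two proper subspaces.
\end{lemma}

\begin{proof}
Suppose that $\A\subset Y\cup Y'$. We may assume that $Y$ is spanned by $\A\setminus Y'$. The line through points $\beta\notin Y'$ and $\gamma\notin Y$ is ordinary. So $Y$ annihilates $a_\gamma$ for all $\gamma\notin Y$, which contradicts irreducibility.
\end{proof}

The \emph{Lauricella system} \cite{CV,CHL} on $V=\C^{N+1}/\langle(1,\dots,1)\rangle$ consists of the pairs
\begin{equation}\label{LA}
(e^i-e^j,\ m_je_i-m_ie_j),\qquad 1\le i<j\le N+1 .
\end{equation}
For an integer $m\ge2$ the \emph{cyclotomic Lauricella system} \cite{AF} on $V=\C^N$ consists of the pairs
\begin{equation}\label{LC}
(e^i-\xi e^j,\ m_je_i-\xi^{-1}m_ie_j)\quad (i<j,\ \xi^m=1),\qquad (e^i,\ (m_0+mm_i)e_i).
\end{equation}
Here $m_i\in\C$, and pairs with zero vector are omitted. One has $\lambda=\sum_{i\ge1} m_i$ and $\lambda=m_0+m\sum_{i\ge1}m_i$, respectively. If $\lambda\ne0$ and $m_i\neq0$ for all $i\ge1$, the system is irreducible by the criterion above. If $m_i=0$ for some $i\ge 1$, then $\langle e_i\rangle$ is invariant.

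We call $\A$ \emph{classical} if in suitable coordinates it consists of the covectors in \eqref{LA}, or of all the $e^i-\xi e^j$ in \eqref{LC} and some of the $e^i$.

\begin{lemma}\label{classical}
Let $(\A,\Phi)$ be irreducible and $N\ge4$.

{\rm(a)} Suppose that in some basis $e^i$ every point has at most two non-zero coordinates, and that the sets $S_{ij}=\{\xi\ne0: e^i-\xi e^j\text{ is a point}\}$ satisfy $|S_{ij}|\ge2$ and $S_{ij}S_{jk}\subset S_{ik}$ for distinct $i,j,k$. Then $\A$ is classical.

{\rm(b)} Whether $\A$ is classical depends only on its matroid.

{\rm(c)} If $\A$ is classical, then $(\A,\Phi)$ has the form \eqref{LA} or \eqref{LC}.
\end{lemma}

\begin{proof}
(a) Rescale the basis so that $1\in S_{1j}$ for all $j$. Then all $S_{ij}$ contain $1$, so they coincide and form a finite subgroup of $\C^\times$.

(b) The matroid of \eqref{LA} is that of a complete graph, and its realization is unique up to linear maps and scaling. In any realization of the matroid of \eqref{LC}, the points of $\langle e^i,e^j\rangle$ span a line $L_{ij}$. Three lines $L_{ij},L_{ik},L_{il}$ are pairwise coplanar but not coplanar, so they share a covector. These $N$ covectors form a basis with coordinate lines $L_{ij}$. The inclusions in (a) are collinearity conditions, so (a) applies.

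(c) Let $b_{ij}^\xi$ be the vector paired with $e^i-\xi e^j$, so that $b_{ji}^{1/\xi}=-\xi b_{ij}^\xi$. Points with disjoint sets of indices are orthogonal. Hence $b_{ij}^\xi\in\langle e_i,e_j\rangle$, and $e^i$ is paired with some $c_ie_i$, where $c_i=0$ if $e^i$ is absent. The first relation \eqref{vee} for $e^i-\xi e^j$ on the line through $e^j-\eta e^k$ gives $e^j(b_{jk}^\eta)=e^i(b_{ik}^{\xi\eta})$. So this number depends only on $k$. Denoting it by $m_k$, we get the required form of $b_{ij}^\xi$. For $m\ge2$ the equality $T_{V^*}e_i=\lambda e_i$ shows that $c_i-mm_i$ is independent of $i$.
\end{proof}

\section{Deformation to matched systems}

We call a system \emph{matched} if, for every subset of $\A$, its covectors and its vectors span spaces of equal dimension. In this section we reduce the problem to matched systems. The deformation that we use is the hyperk\"ahler rotation of quiver data \cite{Nak}. The proof that it preserves \eqref{vee} is modelled on the moment map method used for positive weights in \cite{dBP2,BPV}. Norms of operators are Hilbert--Schmidt norms.

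\begin{lemma}\label{XW}
Let $X\colon H\to H'$ and $W\colon H'\to H$ be maps of Hermitian spaces with $XWX=\kappa X$ and $WXW=\kappa W$. Then
\[
\Delta=\|X^\dagger X\|^2+\|WW^\dagger\|^2-2\|XW\|^2-2\|WX\|^2+2\bar\kappa\tr WX\ge0 .
\]
If $\Delta=0$, then for every $\zeta\in\C$ the maps $X_\zeta=X+\zeta W^\dagger$ and $W_\zeta=W-\zeta X^\dagger$ have rank at most $\operatorname{rank}X$, and they satisfy the same relations with $\kappa-\zeta^2\bar\kappa$ in place of $\kappa$.
\end{lemma}

\begin{proof}
Call a pair \emph{elementary} if one of its two spaces is one-dimensional, $\|X\|=\|W\|\ne0$ and $\tr WX=\kappa$. For such a pair the composition of $X_\zeta$ and $W_\zeta$ on the one-dimensional space equals $\kappa-\zeta^2\bar\kappa$. So for the second assertion it suffices to split $(X,W)$ into an orthogonal sum of elementary pairs and a zero pair.

If $\kappa\ne0$, we rescale to $\kappa=1$. Then $X$ maps $\im W$ onto $\im X$ with inverse $W$. In suitable orthonormal bases of these spaces and their orthogonal complements,
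\[
X=\begin{pmatrix}D&Dc\\0&0\end{pmatrix},\qquad W=\begin{pmatrix}D^{-1}&D^{-1}d\\0&0\end{pmatrix}
\]
with $D$ positive definite. Put $h=1+cc^\dagger$ and $h'=1+dd^\dagger$. Then
\[
\Delta=\|DhD-D^{-1}h'D^{-1}\|^2+2\tr\big((h-1)(h'-1)\big)\ge0 .
\]
In the case of equality $(h-1)(h'-1)=0$ and $D^2hD^2=h'$. So $h$ and $h'$ commute, and $D^4=h'h^{-1}$. We may therefore assume that $D,h,h'$ are diagonal. Then the rows of $c$ are mutually orthogonal, so are the rows of $d$, and for each $i$ the $i$th row of $c$ or of $d$ vanishes. The $i$th rows of $X$ and $W$ give the elementary summands.

If $\kappa=0$, let $Z$ act on $H\oplus H'$ by $X$ and $W$, so that $Z^3=0$. Decompose $H\oplus H'=K_0\oplus K_1\oplus K_2$ orthogonally, with $K_0=\ker Z$ and $K_0\oplus K_1=\ker Z^2$. Each $K_i$ is the sum of its intersections with $H$ and $H'$. The non-zero blocks of $Z$ are $a\colon K_1\to K_0$, which is injective, $b\colon K_2\to K_1$ and $c\colon K_2\to K_0$. Keeping only the diagonal blocks of $Z^\dagger Z$, we get
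\[
\Delta=\|Z^\dagger Z\|^2-2\|ab\|^2\ge\|a^\dagger a-bb^\dagger\|^2+\|c^\dagger c\|^2 .
\]
If $\Delta=0$, then $c=0$ and $a^\dagger a=bb^\dagger$. Choose an orthonormal eigenbasis of this operator consisting of elements $v$ of $H$ or $H'$. The spaces $\langle b^\dagger v,v,av\rangle$ give the elementary summands.
\end{proof}

\begin{theorem}\label{deform}
For every irreducible unital oriented $\vee$-system there is a matched irreducible unital oriented $\vee$-system whose covectors have the same matroid.
\end{theorem}

\begin{proof}
For a flat $Y$ define $X_Y\colon V\to\C^{Y\cap\A}$ by $v\mapsto(\alpha(v))_\alpha$, and let $W_Y\colon\C^{Y\cap\A}\to V$ send the standard basis to the vectors $a_\alpha$. The maps $\alpha\colon V\to\C$ and $a_\alpha\colon\C\to V$ form a simple representation of a star-shaped quiver. Its orbit is closed, so the moment map equations have a solution \cite{KN,King}. That is, for a suitable Hermitian form on $V$ and a suitable scaling of the pairs,
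\begin{equation}\label{moment}
X_{V^*}^\dagger X_{V^*}=W_{V^*}W_{V^*}^\dagger,\qquad\|\alpha\|=\|a_\alpha\|\quad(\alpha\in\A).
\end{equation}

Define $\Delta(Y)$ by the formula of Lemma \ref{XW} for $X_Y,W_Y$, with the last term replaced by $2\sum_{\alpha\in Y\cap\A}\bar\lambda_{\alpha,Y}w_\alpha$. The first four terms expand as a sum over ordered pairs of points of $Y$, and by \eqref{moment} the pair $(\alpha,\alpha)$ contributes $-2|w_\alpha|^2$. Together with \eqref{TY} this gives
\[
\Delta(Y)=\sum_{\text{lines }\pi\subset Y}\Delta(\pi).
\]
For a long line $\Delta(\pi)\ge0$ by Lemma \ref{XW}. For an ordinary line $\Delta(\pi)=\|X_\pi X_\pi^\dagger-W_\pi^\dagger W_\pi\|^2$. On the other hand,
\[
\Delta(V^*)=\|X_{V^*}^\dagger X_{V^*}-W_{V^*}W_{V^*}^\dagger\|^2-2\|T_{V^*}\|^2+2N|\lambda|^2=0 .
\]
Hence $\Delta(Y)=0$ for every flat $Y$.

Consider the pairs $(\alpha+\zeta a_\alpha^\dagger,\ a_\alpha-\zeta\alpha^\dagger)$. By \eqref{TY}, a flat $Y$ is the direct sum of the flats spanned by the points with a given value of $\lambda_{\alpha,Y}$. Each long line of $Y$ lies in one summand, so Lemma \ref{XW} applies to each summand. Thus the deformed covectors of $Y$ span a space of dimension at most $\dim Y$, and so do the deformed vectors. An independent subset of $\A$ gives independent covectors and independent vectors for all but finitely many $\zeta$, as one sees at $\zeta=0$ and $\zeta=\infty$. So for generic $\zeta$ both families have the matroid of $\A$.

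The deformed pairs satisfy \eqref{vee} on long lines by Lemma \ref{XW}. On an ordinary line $X_\zeta W_\zeta=X_\pi W_\pi-\zeta^2(X_\pi W_\pi)^\dagger$ is diagonal, which is \eqref{vee}. Finally, irreducibility and the condition $\sum w_\alpha\ne0$ persist for small $\zeta$.
\end{proof}

\section{Sizes of flats}\label{sizes}

In Sections \ref{sizes}--\ref{high} all systems are matched, irreducible and unital, and $N\ge4$. Let $a(Y)$ be the span of the vectors of the points of a flat $Y$. Then $\dim a(Y)=\dim Y$, and a point $\alpha$ lies in $Y$ if and only if $a_\alpha\in a(Y)$. The points whose vectors lie in a given subspace are the points of a flat. In particular, the points orthogonal to all points of $Y$ are the points of a flat $Y^\perp$.

\begin{lemma}\label{triple}
On a line with exactly three points, the six numbers $\alpha(a_\beta)$, $\alpha\ne\beta$, are either all zero or all non-zero.
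\end{lemma}

\begin{proof}
Let $\alpha,\beta,\gamma$ be the points in any order. By \eqref{vee}, $\alpha(a_\beta)$ and $\alpha(a_\gamma)$ vanish together, and so do $\beta(a_\alpha)$ and $\gamma(a_\alpha)$. These equivalences link all six numbers.
\end{proof}

A flat is \emph{connected} if it is spanned by a set of points whose non-orthogonality graph is connected.

\begin{lemma}\label{rad}
If $Y$ is connected, the pairing between $Y$ and $a(Y)$ has rank at least $\dim Y-1$. In particular, orthogonal flats $F,F'\subset Y$ satisfy $\dim F+\dim F'\le\dim Y+1$.
\end{lemma}

\begin{proof}
For each flat $Y'\supset Y$ the transpose of $T_{Y'}$ acts on $Y$ by a scalar $\lambda(Y')$, since $Y$ is connected. The flats $Y'\supset Y$ of dimension $\dim Y+1$ partition the points outside $Y$. So $\lambda-\lambda(Y)$ is the sum of $\lambda(Y')-\lambda(Y)$ over these flats. As $\lambda\ne0$, we have $\lambda(Y')\ne0$ for one of them or for $Y'=Y$. Then no non-zero element of $Y$ annihilates $a(Y')$, and $a(Y)$ has codimension at most one in $a(Y')$.
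\end{proof}

The next lemma is a variant of the recent theorem of Kroeker and Lund \cite{KL} on ordinary lines in complex space, which answers a question from \cite{BDSW}. We need a form which disregards the pairs inside given planes, so we include a proof.

\begin{lemma}\label{SG}
There is an absolute constant $\eta>0$ with the following property. Let $D\subset\mathbb P(\C^4)$ have $n$ elements, with fewer than $dn/4$ in each subspace of dimension $d=1,2,3$. Let $D_1,\dots,D_J$, $J\ge0$, be disjoint subsets of $D$ contained in planes $F_1,\dots,F_J$. Call an ordered pair of distinct elements \emph{good} if both lie in the same $D_j$, or if their line contains a third element of $D$ and lies in no $F_j$. Then at least $\eta n^2$ pairs are not good.
\end{lemma}

\begin{proof}
The set $D$ is stable \cite{MFK}. By \cite{KN} it is represented by unit vectors, for a suitable Hermitian form, such that $\sum_{x\in D}xx^\dagger=\frac n4\Id$. So the sum of $|\langle x,y\rangle|^2$ over $D\times D$ is $n^2/4$. For $k$ unit vectors in dimension $d$ the corresponding sum is at least $k^2/d$.

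Call a pair \emph{close} if $|\langle x,y\rangle|^2\ge\frac9{10}$. By compactness there is $\eta>0$ such that at least $6\eta n^2$ elements of $D\times D$ are close. Partition the good pairs and the diagonal into blocks: the sets $D_j\times D_j$, the remaining diagonal elements, and the sets of pairs of distinct elements on each line which has $k\ge3$ elements and lies in no $F_j$. The mean of $|\langle x,y\rangle|^2$ on a block is at least $\frac13$, except for lines with $k=3$. On these it is at least $\frac14$, and at least $\frac3{10}$ if there is a close pair. If $b$ pairs are not good, we obtain $\frac14n^2\ge\frac14(n^2-b)+\frac1{20}(6\eta n^2-b)$, that is, $b\ge\eta n^2$.
\end{proof}

We also use a theorem of Dvir, Saraf and Wigderson \cite{DSW}. Suppose that each of $n$ points of a complex projective space is joined to at least $\delta(n-1)$ others by lines with at least three of the points. Then their span has projective dimension at most $12/\delta$.

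Let $s_r$ be the largest number of points in a flat of dimension at most $r$.

\begin{proposition}\label{growth}
{\rm(a)} There is an absolute constant $C$ with $s_{r+1}\le Cs_r$ for all $r\ge3$.

{\rm(b)} A connected flat of dimension $r$ has at most $C'r^{384}$ points, where $C'$ depends only on an upper bound for $s_3$.
\end{proposition}

\begin{proof}
(a) Let $\dim Y=r+1$ and $|Y|>4s_r$. Suppose that $Y\subset Y^\perp$, and choose a point $\gamma\notin Y$ not orthogonal to $Y$. The points of $Y$ not orthogonal to $\gamma$ span $Y$, so $\langle Y,\gamma\rangle$ is connected. Lemma \ref{rad} gives $2(r+1)\le r+3$, which is false. Hence at most $s_r$ points of $Y$ lie in $Y^\perp$, and every other point of $Y$ is orthogonal to at most $s_r$ points of $Y$. So at most $2s_r|Y|$ ordered pairs span ordinary lines. Project $Y$ generically to dimension four. Lemma \ref{SG} with $J=0$ gives $|Y|\le2s_r/\eta$.

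(b) Let $P(Y)$ be the number of pairs $(\alpha,\beta)$ of points of $Y$, possibly equal, with $\alpha(a_\beta)\ne0$. Let $P_r$ be its maximum over all flats of dimension at most $r$. We claim that
\begin{equation}\label{Pr}
P_{r-1}\ge(1-384/r)P_r\qquad(r>400).
\end{equation}
Let $\dim Y=r$, and let $I$ be the set of points $\beta\in Y$ such that $Y$ does not annihilate $a_\beta$. If $\alpha\ne\beta$ and $\alpha(a_\beta)\ne0$, then the line $\langle\alpha,\beta\rangle$ has at most one point outside $I$. By Lemma \ref{triple} it has at least three points in $I$. So $P(Y)=P(\langle I\rangle)$, and we may assume that $I$ spans $Y$.

Choose $\beta_0\in I$ for which the set $B$ of points $\alpha\in Y$ with $\alpha(a_{\beta_0})\ne0$ has the smallest size $d$. Then $P(Y)\ge d|I|$. Each point of $I$ is joined to at least $(d-1)/2$ others by lines with at least three points of $I$. So $(r-1)(d-1)\le24|I|$ by \cite{DSW}. As also $r\le|I|$, we get $rd\le96|I|$.

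The points of $Y$ outside $B$ form a proper subflat $Y'$. A long line through a point $\gamma\in B$ has at most one point in $Y'$, so it has another point of $B$. Hence at most $2(d-1)$ other points of $Y$ lie on long lines through $\gamma$. Therefore $P(Y)-P(Y')\le4d^2\le384P(Y)/r$, which proves \eqref{Pr}.

It follows that $P_r\le s_{400}^2r^{384}$. For a connected flat Lemma \ref{rad} gives $|Y|\le|I|+1\le P(Y)+1$, and (a) bounds $s_{400}$.
\end{proof}

\section{Systems with large planes}

In this section we prove that $\A$ is classical when $s_3$ is large. Suppose, on the contrary, that there is a sequence of non-classical systems with $M=s_3\to\infty$. Their dimensions may vary.

Fix a non-principal ultrafilter. In this section a point, flat, set or index is a sequence of such objects, and an assertion holds if it holds for a set of terms belonging to the ultrafilter. For a set $S$ of points put $\mu(S)=\lim|S|/M$. By Proposition \ref{growth}, $\mu$ is finite on flats of dimension at most four. A line $\ell$ is \emph{large} if $\mu(\ell)>0$. Distinct lines share at most one point, so such a flat contains at most countably many large lines.

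\begin{lemma}\label{cover}
For every plane $F$ we have $\mu(F)=\sum_{\ell\subset F}\mu(\ell)$.
\end{lemma}

\begin{proof}
Put $d(F)=\mu(F)-\sum_{\ell\subset F}\mu(\ell)$, and suppose that $d_0=\sup_Fd(F)>0$. Choose $F$ with $d(F)>0.9d_0$ and a point $\gamma\notin F$ not orthogonal to $F$. The flat $Y=\langle F,\gamma\rangle$ is connected. Enumerate its large lines $\ell_1,\ell_2,\dots$. Remove from $Y$ the points of the first few of them, where the number of removed lines tends to infinity sufficiently slowly along the sequence. The remaining set $D$ of points satisfies
\[
\mu(Y\setminus D)=\sum_i\mu(\ell_i),\qquad\mu(D\cap\ell)=0,\qquad\mu(D\cap F')=d(F')
\]
for all lines $\ell$ and planes $F'$ in $Y$.

For $x\in D\cap F$ not orthogonal to $\gamma$, choose a third point $x'$ on $\langle\gamma,x\rangle$. The points $x'$ are distinct and lie outside $F$. The $x$ for which $x'$ lies on a given line are collinear, so $x'\in D$ for all but $o(M)$ points $x$. Thus $\mu(D)\ge2d(F)>1.8d_0$, and Lemma \ref{SG} applies to $D$.

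Only $o(M^2)$ pairs in $D$ are orthogonal. Indeed, if $x$ is orthogonal to $\varepsilon M$ points of $D$, then it is orthogonal to $Y$ or to one of the finitely many planes $F'\subset Y$ with $d(F')\ge\varepsilon$. By Lemma \ref{rad}, such points $x$ lie on finitely many lines.

Fix $\varepsilon>0$. Choose $k\ge 1$ with $\sum_{i>k}\mu(\ell_i)<\varepsilon$, and let $F_1,\dots,F_J$ be the planes in $Y$ with $d(F_j)\ge\varepsilon/k$. Let $D_j$ consist of the points of $D$ which lie in $F_j$ and in no other $F_i$. Apart from $o(M^2)$ exceptions, a pair $(x,y)$ which is not good spans a line that lies in no $F_j$, has no further point of $D$, and has a point $z\notin D$. If $z\in\ell_i$ with $i\le k$, then $y$ lies in the plane $\langle\ell_i,x\rangle$, which is none of the $F_j$. This leaves at most $\varepsilon M$ points $y$ for each $x$. Otherwise $z$ lies in a set of at most $\varepsilon M$ points, and $x,z$ determine $y$. So at most $2\varepsilon M|D|+o(M^2)$ pairs are not good. For small $\varepsilon$ this contradicts Lemma \ref{SG}.
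\end{proof}

In particular, large lines exist. We write $\ell\sim\ell'$ if $\ell,\ell'$ are distinct large lines which are not orthogonal. A plane through a large line $L$ is \emph{active} if it has a point outside $L\cup L^\perp$.

\begin{lemma}\label{lines}
{\rm(a)} Skew large lines are orthogonal.

{\rm(b)} If $\ell\sim\ell'$, their plane contains a third large line $\ell''$. If it contains no fourth one, then $\ell''\sim\ell$ and $\ell''\sim\ell'$, and all but $o(M^2)$ pairs in $\ell\times\ell'$ are collinear with a point of $\ell''$.

{\rm(c)} A large line $L$ lies in at least two active planes, and each active plane contains a line $\ell\sim L$.
\end{lemma}

\begin{proof}
If $\ell\sim\ell'$, then all but $O(M)$ pairs in $\ell\times\ell'$ are non-orthogonal, so their lines have a third point. If $\ell,\ell'$ are skew, this point determines the pair, while $\langle\ell,\ell'\rangle$ has only $O(M)$ points. This proves (a). In the coplanar case a point outside $\ell\cup\ell'$ serves at most $M$ pairs, so Lemma \ref{cover} gives $\ell''$. If there is no fourth large line, all but $o(M^2)$ of the pairs span lines with exactly three points, the third being on $\ell''$. Now (b) follows from Lemma \ref{triple}.

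The first part of (c) follows from Lemma \ref{round}. Let $\gamma\notin L\cup L^\perp$ be a point of an active plane $\Pi$. For all but at most one point $x\in L$, the line $\langle\gamma,x\rangle$ has a third point outside $L^\perp$. This follows from Lemma \ref{triple} if the line has three points, and is clear if it has more. So $\mu(\Pi\setminus(L\cup L^\perp))>0$, and Lemma \ref{cover} gives $\ell$.
\end{proof}

We say that a large line $L$ has \emph{centre} $o$ if all lines $\ell\sim L$ meet $L$ in $\langle o\rangle$. The covector $o$ need not be a point.

\begin{lemma}\label{centre}
Some large line has no centre.
\end{lemma}

\begin{proof}
Suppose that all large lines have centres, so that lines related by $\sim$ have the same centre. Let $L$ have centre $o$, and let $K$ be the proper flat of points $\gamma$ with $o(a_\gamma)=0$. We may assume that $L\not\subset K$. Indeed, if $L\subset K$, take a point $\gamma\notin K$. The third points on the lines joining $\gamma$ to $L$ lie outside $K$. So $\langle L,\gamma\rangle$ contains a large line $L'\not\subset K$, and $L'\sim L$.

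Two large lines $\ell,\ell'$ through $o$, not both in $K$, satisfy $\ell\sim\ell'$. In particular, every large line through $o$ has centre $o$. All large lines of the connected plane $\langle\ell,\ell'\rangle$ pass through $o$, since any other would be orthogonal to this plane, contrary to Lemma \ref{rad}. There are at least three of them, and at most one lies in $K$.

Let $Y$ be spanned by two active planes through $L$, and let $Q\subset\mathbb P(Y/o)$ be the set of large lines through $o$ in $Y$. An active plane through a large line $\ell$ has measure at least $\mu(\ell)$ outside $\ell$. Hence each $\ell\in Q$ with $\ell\not\subset K$ lies on only finitely many connecting lines of $Q$. There are three non-collinear such elements, so $Q$ is finite. All connecting lines of $Q$, except at most one lying in $K$, have at least three elements. In particular, no line contains all or all but one of the elements of $Q$. Hirzebruch's inequality \cite{Hir} then says that at least $|Q|$ connecting lines have two or three elements. So there is a plane not contained in $K$ with exactly three large lines, all through $o$.

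Write their points, other than $o$, as $v_i+so$ with $s\in S_i\subset\C$, where $v_1+v_2+v_3=0$. By Lemma \ref{lines}(b), for $\{i,j,k\}=\{1,2,3\}$ all but $o(M^2)$ pairs in $S_i\times S_j$ extend to a solution of $s_1+s_2+s_3=0$ with $s_k\in S_k$. Order $\C$ lexicographically, and let $\rho(s_i)$ be the position of $s_i$ in $S_i$. For all but $o(M)$ elements $s_i$, the map $s_j\mapsto-s_i-s_j$ is an order-reversing injection of all but $o(M)$ elements of $S_j$ into $S_k$. Hence the sizes of the three sets differ by $o(M)$, and almost all solutions satisfy $\rho(s_j)+\rho(s_k)=|S_1|+o(M)$ for all $j\ne k$. Thus $\rho(s_1)=\rho(s_2)+o(M)$ for almost all pairs in $S_1\times S_2$, which is absurd.
\end{proof}

\begin{lemma}\label{frame}
Let $L$ be a large line with no centre. There are dual bases $e^i,e_i$ such that $L=L_{12}$, where $L_{ij}=\langle e^i,e^j\rangle$, and the active planes through $L$ are the planes $\langle e^1,e^2,e^j\rangle$. The large lines of such a plane are its three coordinate lines. They are pairwise non-orthogonal, and $a(L_{ij})=\langle e_i,e_j\rangle$ for each of them.
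\end{lemma}

\begin{proof}
By Lemma \ref{lines}(c) there are lines $\ell,\ell'\sim L$ in different active planes $\Pi,\Pi'$ which meet $L$ in non-proportional covectors $p,q$. A large line of $\Pi$ not through $q$ is skew to $\ell'$, hence orthogonal to it. Since $\ell'$ is not orthogonal to all of $\Pi$, this line is $\ell$. So a third large line $k\subset\Pi$ passes through $q$. Similarly, a third large line $k'\subset\Pi'$ passes through $p$.

Let $r$ and $r'$ span $\ell\cap k$ and $\ell'\cap k'$. The spaces $a(L),a(\ell),a(k')$ are pairwise coplanar but not coplanar, so they share a vector $u_p$. Similarly, $a(L),a(\ell'),a(k)$ share a vector $u_q$. Let $u_r$ and $u_{r'}$ span $a(\ell)\cap a(k)$ and $a(\ell')\cap a(k')$. The relations $\ell\perp\ell'$ and $k\perp k'$ say that the pairing between $p,q,r,r'$ and $u_p,u_q,u_r,u_{r'}$ is diagonal. Since $\ell,\ell'\sim L$, we have $p(u_p)\ne0$ and $q(u_q)\ne0$. So $k,k'\sim L$, and the first argument shows that $k$ is the only large line of $\Pi$ not through $p$. Thus the large lines of $\Pi$ are $L,\ell,k$. Lemma \ref{lines}(b) gives $\ell\sim k$, that is, $r(u_r)\ne0$. The same holds for $\Pi'$.

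Any other active plane contains a line $\ell''\sim L$, to which we can apply this argument together with $\ell$ or $\ell'$. So its large lines also form a triangle with vertices $p$ and $q$, and the conclusions hold for any two active planes. Hence $p$, $q$ and the third vertices of all active planes admit a biorthogonal family of vectors. They span $V^*$ by Lemma \ref{round}.
\end{proof}

\begin{proposition}\label{planes}
There is an absolute constant $M_0$ such that $\A$ is classical whenever $s_3>M_0$.
\end{proposition}

\begin{proof}
Take a sequence as above and a line $L$ with no centre. The basis in Lemma \ref{frame} is determined by $L$ up to order and scale: $e^1,e^2$ are the intersections of $L$ with lines $\ell\sim L$, and each other $e^j$ spans the annihilator of $a(L)$ in an active plane. The line $L_{1j}$ has no centre, and all the planes $\langle e^1,e^j,e^i\rangle$ are active for it, because $L_{1i}\sim L_{1j}$. So it yields the same basis. Repeating the argument, we see that every $L_{ij}$ is large, has no centre and yields the same basis.

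A point $\gamma$ with $\gamma(e_i)\ne0$ is orthogonal to no $L_{ij}$. So for every $j\ne i$ it lies in a coordinate plane through $L_{ij}$. As $N\ge4$, it has at most two non-zero coordinates. The vector of a point $e^j-\eta e^k$, $\eta\ne0$, lies in $\langle e_j,e_k\rangle$, and both its coordinates are non-zero since the system is matched. So this point is not orthogonal to $e^i-\xi e^j$, and the third point on their line must be $e^i-\xi\eta e^k$. By Lemma \ref{classical}(a) some term of the sequence is classical, a contradiction.
\end{proof}

\section{Systems of large dimension}\label{high}

In this section we assume that $s_3\le M_0$, so that the constant $C'$ in Proposition \ref{growth} is absolute.

Let $Z$ be a flat of dimension at most three, and let $\beta_1,\dots,\beta_{t'}$ be points linearly independent modulo $Z$. Suppose that $Y_J=\langle Z,\beta_j:j\in J\rangle$ is connected for every non-empty $J$. The \emph{support} of a point in the span is the set of indices of its non-zero coordinates modulo $Z$.

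\begin{lemma}\label{ramsey}
If $t'$ is sufficiently large in terms of $t$, there is a set $J$ of $t$ indices such that no subset of $J$ with three or four elements is the support of a point.
\end{lemma}

\begin{proof}
We may assume that $t$ is large. By Ramsey's theorem there is $J$ such that, for each $s\le770$, either all or none of its $s$-element subsets are supports. Let $s\le770$ be the largest size for which all are. Then $\binom ts\le|Y_J|\le C'(t+3)^{384}$, so $s\le384$.

Suppose that $s\ge3$. Consider two points whose supports are $s$-element subsets of $J$ with at most one common element. A third point on their line would have a support of size between $2s-2>s$ and $2s$. So the two points are orthogonal. Identify $J$ with $\{1,\dots,t\}$. Choose a point for each $s$-term arithmetic progression of difference $1$, and one for each of difference $s$. The two families are orthogonal, and they span spaces of dimension $t-s+1$ and $t-s(s-1)$. For large $t$ this contradicts Lemma \ref{rad}.
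\end{proof}

A \emph{clique} is an affinely independent set of covectors $x_1,\dots,x_t$ such that the $\alpha_{ij}=x_i-x_j$ are points, $\alpha_{ij}\perp\alpha_{kl}$ and $\alpha_{ij}(a_{ik})\ne0$ for distinct $i,j,k,l$. Here $a_{ik}$ is the vector of $\alpha_{ik}$.

\begin{lemma}\label{clique}
If $N$ is sufficiently large in terms of $t$, there is a clique of size $t$.
\end{lemma}

\begin{proof}
Fix a point $\alpha$. By Lemma \ref{round} there are $N-1$ points $\beta_j$ with $\beta_j(a_\alpha)\ne0$ which are independent modulo $Z=\langle\alpha\rangle$. Take a large set $J$ as in Lemma \ref{ramsey}. Every pair $\{i,j\}\subset J$ is the support of some point $\gamma_{ij}$. Otherwise all points of $\langle\alpha,\beta_i,\beta_j\rangle$ would lie on two long lines through $\alpha$. These lines would be orthogonal, although $\beta_i(a_\alpha)\ne0$.

Points with disjoint two-element supports are orthogonal. If points with supports $\{j,i\}$ and $\{j,k\}$ are non-orthogonal, their line has exactly one more point, with support $\{i,k\}$. This point is orthogonal to every $\gamma_{jl}$ with $l\ne i,k$. It follows that non-orthogonality is transitive among distinct points $\gamma_{ji}$ with $j$ fixed.

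By Ramsey's theorem we may shrink $J$ so that the orthogonality relations among $\gamma_{ij},\gamma_{ik},\gamma_{jk}$ are the same for all $i<j<k$. They do not all hold, by Lemma \ref{rad} applied to the families $\gamma_{i,i+1}$ and $\gamma_{i,i+2}$. Using transitivity we find an index, call it $0$, and $|J|-2$ other indices $j$ such that the points $x_j=\gamma_{0j}$ are pairwise non-orthogonal. Scale them to have $\beta_0$-coordinate $1$. Then $x_j-x_k$ is a point with support $\{j,k\}$. It is orthogonal to $x_l$ for $l\neq j,k$ and not to $x_j$, so it is not orthogonal to $x_j-x_l$. By Lemma \ref{triple}, the $x_j$ and the zero covector form a clique.
\end{proof}

Fix a clique of large size $t$, and let $E\subset V^*$ be the annihilator of all $a_{ij}$. Since the system is matched, $a_{ij}$ is proportional to $u_i-u_j$ for some affinely independent vectors $u_i$. The function $k\mapsto\alpha_{ij}(u_k)$ is constant outside $\{i,j\}$. From $\alpha_{ij}+\alpha_{jl}=\alpha_{il}$ we see that, modulo constants, it equals $\omega_i\delta_{ik}-\omega_j\delta_{jk}$ for some $\omega_i\ne0$. After a common translation of the $x_i$ we may therefore assume that
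\[
x_i(u_j-u_k)=\omega_i(\delta_{ij}-\delta_{ik}).
\]
The $x_i$ then span $V^*/E$, and the only relation among them in this quotient is $\sum x_i/\omega_i\in E$.

\begin{lemma}\label{two}
If $t$ is sufficiently large, every point is congruent modulo $E$ to a combination of at most two of the $x_i$.
\end{lemma}

\begin{proof}
If this fails for $\gamma$, then $\gamma(u_i)$ is not constant on any set of $t-2$ indices. Then there are distinct $i_1,i_2,i_3$ and a set $J$ of at least $t/4$ indices with $\gamma(u_j)\ne\gamma(u_{i_\nu})$ for all $j\in J$ and all $\nu$. Indeed, we may take for $J$ a level set of size at least $t/4$ if there is one, and otherwise choose the $i_\nu$ arbitrarily.

Put $Z=\langle\gamma,\alpha_{i_1i_2},\alpha_{i_1i_3}\rangle$ and $\beta_j=\alpha_{i_1j}$. After at most one index is removed from $J$, these satisfy the hypotheses of Lemma \ref{ramsey}. For distinct $j_1,j_2,j_3\in J$ the points $\alpha_{i_\nu j_\nu}$ are pairwise orthogonal, and $\gamma(a_{i_\nu j_\nu})\ne0$. Taking a third point three times, we get a point $\gamma+\sum c_\nu\alpha_{i_\nu j_\nu}$ with all $c_\nu\ne0$. So every triple in $J$ is a support, which contradicts Lemma \ref{ramsey}.
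\end{proof}

We now read off a group from the clique, in the spirit of the characterization of Dowling geometries by Kahn and Kung \cite{KK}.

\begin{proposition}\label{dimension}
There is an absolute constant $N_0$ such that $\A$ is classical whenever $s_3\le M_0$ and $N>N_0$.
\end{proposition}

\begin{proof}
Take a clique of maximal size $t$, which is large by Lemma \ref{clique}. The support of a point now means the set of at most two indices given by Lemma \ref{two}. It is well defined for large $t$. If the supports of two points have symmetric difference of size at least three, their line is ordinary.

Let $G_{ij}$ be the finite set of maps $\varphi(z)=\xi z+y$, with $\xi\ne0$ and $y\in E$, such that $\gamma=x_i-\varphi(x_j)$ is a point. For $k\ne i,j$ this point is orthogonal neither to $\alpha_{jk}$ nor to $\alpha_{ik}$. The only possible third points on the two lines are $x_i-\varphi(x_k)$ and $x_k-\varphi(x_j)$. Hence $G=G_{ij}$ is independent of $i,j$, and $\alpha_{jk}(a_\gamma)\ne0$ by Lemma \ref{triple}. For $\psi\in G$ and a fourth index $l$, the point
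\[
x_j-\psi(x_l)=\alpha_{jk}+(x_k-\psi(x_l))
\]
therefore does not vanish on $a_\gamma$. The third point on its line with $\gamma$ is $x_i-\varphi\psi(x_l)$. So $G$ is a finite group of affine maps preserving $E$, and it has a fixed element in $E$. Subtract this element from all the $x_i$. Then the points with two-element support are exactly the $x_i-\xi x_j$ with $\xi^m=1$, where $m=|G|$.

Consider a point $x_i-y$ with $y\in E$, and assume that $y\ne0$ or $m=1$. Its line with $\alpha_{ij}$ is long, and the only possible third point is $x_j-y$. By Lemma \ref{triple} the set $x_1,\dots,x_t,y$ has all the properties of a clique other than affine independence. By maximality, $y$ lies in the affine span of the $x_i$. So all points outside $E$ lie in the span of the $x_i$ if $m\ge2$, and in the span of the $\alpha_{ij}$ if $m=1$. By Lemma \ref{round} this span is $V^*$.

Let $m\ge2$. The two-dimensional space $a(\langle x_k,x_l\rangle)$ is annihilated by all $x_j$ with $j\ne k,l$. So the $x_i$ form a basis, and this space is $\langle e_k,e_l\rangle$ in the dual basis. A non-zero $y\in E$ is proportional to $\sum x_i/\omega_i$, so $y(e_k)\ne0$ for all $k$. However, a point $y$ or $x_i-y$ would span an ordinary line with every $x_k-\xi x_l$, $k,l\ne i$, and hence would annihilate $e_k$. So there are no such points, and Lemma \ref{classical}(a) applies.

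Let $m=1$. The $a_{ij}$ span $V$, so $E=0$. Either $\A$ consists of the $\alpha_{ij}$ and is classical, or it also contains all the $x_i$. In the latter case lift the $x_i$ to a basis $\tilde x_i$ of $\C^t$, and lift $\alpha_{ij}$ to $\tilde x_i-\tilde x_j$. This lift preserves the linear relations on each line. Summing the first relation \eqref{vee} gives $\sum_\beta\alpha(a_\beta)\tilde\beta=\lambda\tilde\alpha$ for every point $\alpha$. Since $\lambda\ne0$, the lift extends to a linear map. This contradicts $\sum x_i/\omega_i=0$.
\end{proof}

\section{The real three-dimensional case}

In this section the covectors are real, while the vectors may be complex and the system need not be matched. We use the structure theorem of Green and Tao \cite[Theorem 1.5]{GT} in the following form. A sufficiently large set of $n$ points in $\mathbb{RP}^2$ with at most $3n$ ordinary lines differs in $O(1)$ points from a subset of a line, a subset of an irreducible cubic, or a projective image of a regular $m$-gon together with the $m$ directions of its chords.

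\begin{proposition}\label{real}
The number of points of an irreducible unital oriented $\vee$-system with $N=3$ and real covectors is bounded by an absolute constant.
\end{proposition}

\begin{proof}
Let $n=|\A|$, let $t_k$ be the number of lines with $k$ points, and let $\delta_\alpha$ be the number of ordinary lines through $\alpha$. These numbers are the same for the matched system of Theorem \ref{deform}. In that system the annihilators of the vectors $a_\alpha$ are distinct, and the annihilator of $a_\alpha$ contains at least $\delta_\alpha$ points. Using Melchior's inequality \cite{Mel} for the real set $\A$ in the last step, we get
\[
2t_2-3n=\sum_\alpha(\delta_\alpha-3)\le\sum_{k\ge4}(k-3)t_k\le t_2-3 .
\]
So $t_2<3n$. We return to the original system and exclude the three cases for large $n$.

For any line $\ell$ there is a point $\gamma\notin\ell$ such that $\ell$ does not annihilate $a_\gamma$. Third points on the lines through $\gamma$ give at least $|\ell|-1$ points outside $\ell$. This excludes the first case.

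Let $\sigma_\alpha$ be the number of long lines through $\alpha$. Taking traces gives $2\lambda_{\alpha,\pi}=\sum_{\beta\in\pi\cap\A}w_\beta$ on a long line, and $\sum_{\beta\in\A}w_\beta=3\lambda$. Together with \eqref{TY} this gives the linear equations known from \cite{Pan,BPV}:
\[
(\sigma_\alpha-1)w_\alpha+\sum_{\langle\alpha,\beta\rangle\text{ ordinary}}w_\beta=\lambda .
\]
In the second case every line has $O(1)$ points. So $\delta_\alpha=O(1)$ and $n=O(\sigma_\alpha)$ for all $\alpha$, which gives $\max|w_\alpha|=O(|\lambda|/n)$. For the points on the cubic $\sigma_\alpha=n/2+O(1)$, hence $w_\alpha=2\lambda/n+O(|\lambda|/n^2)$. Thus $3\lambda=2\lambda+O(|\lambda|/n)$, a contradiction.

In the third case there are complex coordinates in which $\A$ differs in $O(1)$ points from the set
\[
\beta_z=(1,z,z^{-1}),\quad \gamma_s=(0,1,-s^{-1}),\qquad z^m=s^m=1 .
\]
Here $\beta_z-\beta_u=(z-u)\gamma_{zu}$. If one of the points $\beta_z$, $\gamma_{zu}$ of $\A$ is fixed, then for all but $O(1)$ values of $u$ these three covectors are exactly the points of a line. Write the vector of $\beta_z$ as $a_z=(h(z),R(z)/z,Q(z))$, and let $b_s$ be the vector of $\gamma_s$. The first relation \eqref{vee} for $\gamma_{zu}$ and for $\beta_z$ on such a line gives
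\begin{equation}\label{conic}
uR(z)+zR(u)=Q(z)+Q(u),\qquad\beta_z(b_{zu})=(z-u)\beta_z(a_u).
\end{equation}
The first equation for two values of $z$ shows that $R$ and $Q$ are affine outside $O(1)$ values. Substituting back, we find $R(u)=c$ and $Q(u)=cu$. The second equation with $zu=s$ fixed then gives, for all but $O(1)$ values of $u$,
\[
h(u)=\frac{u\,\beta_{s/u}(b_s)}{s-u^2}-c\Big(\frac s{u^2}+\frac{u^2}s\Big).
\]
The right-hand side is a rational function of bounded degree with principal part $-cs/u^2$ at zero. Comparing two values of $s$, we get $c=0$.

So all but $O(1)$ of the vectors $a_z$ are proportional to $p=(1,0,0)$. The set $B$ of points $\gamma$ with $\gamma(p)\ne0$ and $a_\gamma\notin\langle p\rangle$ has $O(1)$ elements, and it is non-empty by irreducibility. Fix $\gamma\in B$. If $a_z\in\langle p\rangle$, the second relation \eqref{vee} for $\beta_z$, taken modulo $p$, shows that $\langle\gamma,\beta_z\rangle$ contains another point of $B$. So $O(1)$ lines cover all but $O(1)$ of the points $\beta_z$. This is impossible, since these points lie on a conic.
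\end{proof}

\section{The classification theorem}

We can now combine the results of the previous sections.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Let $(\A,\Phi)$ be an irreducible unital oriented $\vee$-system in dimension $N$.

{\rm(a)} If $N\ge4$ and $|\A|>C_0$, then in suitable coordinates $(\A,\Phi)$ is a Lauricella system \eqref{LA} or a cyclotomic Lauricella system \eqref{LC}. In particular, this holds whenever $N>C_0$.

{\rm(b)} If $N=3$ and the covectors are real, then $|\A|\le C_0$.
\end{theorem}

\begin{proof}
Part (b) is Proposition \ref{real}. For (a), pass to the matched system of Theorem \ref{deform}. If its set of covectors is not classical, then $s_3\le M_0$ by Proposition \ref{planes} and $N\le N_0$ by Proposition \ref{dimension}. In this case Proposition \ref{growth} gives $|\A|=s_N\le C^{N_0}M_0$. If it is classical, then parts (b) and (c) of Lemma \ref{classical} apply to the original system.
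\end{proof}

By \cite{AF}, this describes the corresponding solutions \eqref{pot} of the equations \eqref{oae}. The systems with $|\A|\le C_0$ have finitely many matroids, and for each matroid the conditions \eqref{vee} are algebraic. So the exceptions form finitely many algebraic families in all dimensions $N\ge4$ together.

Recall that a set $\A$ with non-degenerate form $\sum_\alpha\alpha\otimes\alpha$ is a $\vee$-system if \eqref{vee} holds with $a_\alpha=\alpha^\vee$, the vector dual to $\alpha$ under this form. It is called irreducible if it is not a direct sum.

\begin{corollary}\label{ordinary}
An irreducible complex $\vee$-system with $N\ge4$ and $|\A|>C_0$ belongs to one of the series $A_N(c)$, $B_N(c)$ of \cite{CV}. An irreducible real $\vee$-system with $N=3$ has at most $C_0$ covectors.
\end{corollary}

\begin{proof}
The non-orthogonality graph is connected and $\lambda=1$, so Theorem \ref{main} applies, and $m_i\ne0$ for $i\ge 1$. In the case \eqref{LC} the linear map $\alpha\mapsto\alpha^\vee$ sends $\langle e^i,e^j\rangle$ to $\langle e_i,e_j\rangle$. So it sends $e^i$ to some $g_ie_i$, and $\xi^2=g_im_i/(g_jm_j)$ whenever $\xi^m=1$. Hence $m=2$ and $g_im_i$ is constant. Up to a common factor the covectors are $\sqrt{m_im_j}(e^i\pm e^j)$ and $\sqrt{m_i(m_0+2m_i)}\,e^i$, which is $B_N(c)$. In the case \eqref{LA} the directions of the vectors determine the map $\alpha\mapsto\alpha^\vee$ up to a factor. It is thus induced by $e^i\mapsto e_i/m_i$, and we get the covectors $\sqrt{m_im_j}(e^i-e^j)$ of $A_N(c)$.
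\end{proof}

Feigin and Veselov \cite{FV2} conjectured that the arrangement of every $\vee$-system is hereditarily free, and verified this for the two series. By Corollary \ref{ordinary} the conjecture holds for all irreducible $\vee$-systems with $N\ge4$ and $|\A|>C_0$.

\begin{remark}
Neither assumption on the system can be dropped from Theorem \ref{main}(a). Take \eqref{LA} with $N+2$ non-zero parameters of zero sum, and restrict the covectors to the hyperplane $\sum m_ix_i=0$, which contains all the vectors. This gives an irreducible system with $\lambda=0$ and $\binom{N+2}2$ covectors in dimension $N$, which is not classical for $N\ge6$. Next, take any $k$-element sets $S_1,\dots,S_{N-1}\subset\C$. The pairs $(e^i-te^0,e_i)$, $t\in S_i$, together with $(e^0,\,ke_0+\sum_i\sum_{t\in S_i}te_i)$ form a reducible system with $T_{V^*}=k\Id$.
\end{remark}

\begin{remark}
The reflection group $G_{34}$ shows that $C_0\ge126$. Our proof uses compactness and Ramsey's theorem, so it does not list the exceptional families. It also does not apply to non-real covectors in dimension three, where Lemma \ref{SG} has no analogue and Melchior's inequality fails.
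\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} M. Alkadhem, M. Feigin, \emph{Oriented V-systems}, arXiv:2611.08326.

\bibitem{BDSW} A. Basit, Z. Dvir, S. Saraf, C. Wolf, \emph{On the number of ordinary lines determined by sets in complex space}, arXiv:1611.08740.

\bibitem{dBP1} M. de Borbon, D. Panov, \emph{Polyhedral K\"ahler cone metrics on $\C^n$ singular at hyperplane arrangements}, arXiv:2106.13224.

\bibitem{dBP2} M. de Borbon, D. Panov, \emph{The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections}, arXiv:2601.15430.

\bibitem{BPV} M. de Borbon, D. Panov, A. P. Veselov, \emph{Euclidean $\vee$-systems and real PK arrangements}, arXiv:2607.04859.

\bibitem{CV} O. A. Chalykh, A. P. Veselov, \emph{Locus configurations and $\vee$-systems}, Phys. Lett. A 285 (2001), 339--349.

\bibitem{CHL} W. Couwenberg, G. Heckman, E. Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES 101 (2005), 69--161.

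\bibitem{DSW} Z. Dvir, S. Saraf, A. Wigderson, \emph{Improved rank bounds for design matrices and a new proof of Kelly's theorem}, Forum Math. Sigma 2 (2014), e4.

\bibitem{FV1} M. V. Feigin, A. P. Veselov, \emph{On the geometry of $\vee$-systems}, Amer. Math. Soc. Transl. (2) 224 (2008), 111--123.

\bibitem{FV2} M. V. Feigin, A. P. Veselov, \emph{$\vee$-systems, holonomy Lie algebras and logarithmic vector fields}, arXiv:1409.2424.

\bibitem{GT} B. Green, T. Tao, \emph{On sets defining few ordinary lines}, Discrete Comput. Geom. 50 (2013), 409--468.

\bibitem{Hir} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, Arithmetic and Geometry II, Birkh\"auser, 1983, 113--140.

\bibitem{KK} J. Kahn, J. P. S. Kung, \emph{Varieties of combinatorial geometries}, Trans. Amer. Math. Soc. 271 (1982), 485--499.

\bibitem{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

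\bibitem{King} A. D. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994), 515--530.

\bibitem{KL} M. E. Kroeker, B. Lund, \emph{Ordinary lines, point degrees, and matroid density}, arXiv:2610.21415.

\bibitem{LM} A. Losev, Yu. Manin, \emph{Extended modular operad}, Frobenius Manifolds, Vieweg, 2004, 181--211.

\bibitem{Mel} E. Melchior, \emph{\"Uber Vielseite der projektiven Ebene}, Deutsche Math. 5 (1940), 461--475.

\bibitem{MFK} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{Nak} H. Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. 76 (1994), 365--416.

\bibitem{Pan} D. Panov, \emph{Polyhedral K\"ahler manifolds}, Geom. Topol. 13 (2009), 2205--2252.

\bibitem{SV} V. Schreiber, A. P. Veselov, \emph{On deformation and classification of $\vee$-systems}, J. Nonlinear Math. Phys. 21 (2014), 543--583.

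\bibitem{Ves} A. P. Veselov, \emph{Deformations of the root systems and new solutions to generalised WDVV equations}, Phys. Lett. A 261 (1999), 297--302.

\end{thebibliography}

\end{document}
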